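# Exact edge solitons and radiationless transitions between them in a graded trimer circuit lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge solitons of a nonlinear topological lattice occupy the topological gaps at weak nonlinearity and the semi-infinite gap at strong nonlinearity. In trimer circuits, the two regimes have so far been separated by a window of delocalization. Here we prove that no continuous branch of solitons can cross this window in the uniform lattice, and we show how to remove it. When the onsite nonlinearity is graded geometrically from the edge, the two topological edge modes span an invariant subspace on which the lattice reduces exactly to a nonlinear dimer. Antisymmetric, symmetric and asymmetric edge solitons then pass through the bulk bands without radiating. One extra capacitor or resistor per cell makes the antisymmetric soliton linearly stable at every amplitude and for every topological coupling ratio. Ordinary circuit loss carries it in real time from the semi-infinite gap to the topological gap, and this passage is nonlinearly stable in finite lattices with the added resistors. The construction also gives stable corner solitons of all amplitudes in a quadrupole insulator. All results are analytical.

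## Introduction

Topological insulators support boundary modes whose frequencies lie in gaps of the bulk spectrum. Onsite nonlinearity turns these modes into edge solitons and shifts their frequencies [1]. The shift limits their power in two ways. A soliton delocalizes when its frequency reaches a bulk band [2], and it may become oscillatorily unstable before that [3,4]. At much higher power, localized states reappear above all bands. These are usually called topologically trivial edge solitons.

Electric circuits give direct access to both regimes. Using quenches of a trimer circuit, Li *et al.* [5] observed two kinds of topological edge solitons and three kinds of trivial ones. The transition they reported is a change of outcome as the initial voltage is varied. The topological and trivial branches are disconnected, and quenches at medium voltage reach no steady state. The same window was later found in a nonlinear quadrupole circuit [6]. It has remained open whether one stable edge soliton of such a lattice can be carried continuously from one regime to the other.

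In this work we show that the answer is negative for the uniform trimer lattice and positive for a lattice with the same couplings and a graded nonlinearity. We find the solitons of the graded lattice exactly, derive stability conditions for all three internal structures, and describe transitions that occur during a single evolution. Proofs are given in Methods.

## Results

**The trimer lattice and the obstruction to a continuous transition.** In the frame of the linear onsite frequency, we consider the envelope equations

$$
\begin{aligned}
i\dot\psi^A_n&=f_n(\psi^A_n)+J'\psi^C_{n-1}+J\psi^B_n-i\gamma\psi^A_n,\\
i\dot\psi^B_n&=f_n(\psi^B_n)+J\psi^A_n+J\psi^C_n-i\gamma\psi^B_n,\\
i\dot\psi^C_n&=f(\psi^C_n)+J\psi^B_n+J'\psi^A_{n+1}-(\delta+i\Gamma+i\gamma)\psi^C_n .
\end{aligned}\tag{1}
$$

The lattice starts at $A_1$. It is either semi-infinite ($N=\infty$) or ends at $B_N$ with $N\ge2$, so that $\psi^C_0=\psi^C_N=0$. We work in the topological phase, $0<r=J/J'<1$, and $\|\cdot\|$ denotes the $\ell^2$ norm. The uniform loss rate is $\gamma\ge0$. The parameters $\delta,\Gamma\ge0$ describe an optional capacitor and resistor from each C node to ground.

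The diodes give [5]

$$
f(z)=g(|z|)z,\qquad g(v)=g_\infty\left[1-(1+v/v_0)^{-M}\right].\tag{2}
$$

We write $\eta(v)=vg'(v)$. Since $g$ is strictly concave, $0<\eta<g$ for $v>0$. The function $\eta$ increases up to $v=v_0/M$, where it attains

$$
\eta_{\max}=g_\infty\,[M/(1+M)]^{1+M}.
$$

The *uniform* lattice has $f_n=f$. The circuit of Ref. [5] is uniform, with $\delta=\Gamma=0$, $r=9/28$, $M=0.31$ and $g_\infty\approx47.9J$, so $\eta_{\max}\approx7.25J$.

The lossless linear bands satisfy

$$
(E+\delta)(E^2-J^2)-(J^2+J'^2)E-2J^2J'\cos k=0 .
$$

For all $k$ and $\delta$, the left side is positive at $E=-J$ and negative at $E=J$. Hence both gaps stay open as $\delta$ grows. They contain the topological edge modes $E=\pm J$ [7], which vanish on the C sites and do not depend on $\delta$. All frequencies above $E_+=(J'+\sqrt{J'^2+8J^2})/2$ belong to the semi-infinite gap.

**Theorem 1.** *Consider the uniform semi-infinite lattice with $\gamma=\Gamma=0$. If $\omega$ lies inside a band and its Bloch number is a rational multiple of $\pi$, there is no nonzero solution $\phi e^{-i\omega t}$ with $\|\phi\|<\infty$.*

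These frequencies are dense in every band. Therefore no continuous branch of finite-power solitons joins a topological gap to the semi-infinite gap. A continuous transition requires a change of the lattice.

**Graded nonlinearity and exact edge solitons.** We keep the linear lattice and reduce the voltage scale of the A and B diodes by the factor $r$ in each successive cell:

$$
f_n(z)=g\left(|z|/r^{\,n-1}\right)z .\tag{3}
$$

All remaining trimer results concern this *graded* lattice. For $a,b\in\mathbb C$, define the field $\Psi[a,b]$ by

$$
\psi^C_n=0,\qquad
(\psi^A_n,\psi^B_n)=(-r)^{n-1}\times\begin{cases}(a,b),&n\text{ odd},\\ (b,a),&n\text{ even}.\end{cases}\tag{4}
$$

These fields form the span $\mathcal E$ of the two linear edge modes $\Psi[1,\pm1]$.

**Theorem 2.** *For all $N,\delta,\Gamma,\gamma$, the field $\Psi[a(t),b(t)]$ solves Eq. (1) if and only if*

$$
i\dot a=g(|a|)a+Jb-i\gamma a,\qquad i\dot b=g(|b|)b+Ja-i\gamma b .\tag{5}
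$$

*For $\gamma=0$, the stationary states in $\mathcal E$ are the following, up to a phase and the exchange $a\leftrightarrow b$.*

*(i) Antisymmetric ($\sigma=-1$) and symmetric ($\sigma=1$) solitons exist for every $\rho>0$:*

$$
a=\rho,\qquad b=\sigma\rho,\qquad \omega=g(\rho)+\sigma J .\tag{6}
$$

*(ii) Asymmetric solitons have $a=\rho e^{\tau}$ and $b=\rho e^{-\tau}$, with $\tau>0$ and*

$$
g(a)-g(b)=2J\sinh2\tau,\qquad \omega=g(a)+Je^{-2\tau}.\tag{7}
$$

*They exist if and only if $\eta_{\max}>2J$. They then form one arc, which joins the symmetric family at the two roots of $\eta(\rho)=2J$.*

Equation (5) is the discrete self-trapping dimer [8]. Each of its orbits, including the beats between the two edge modes, is thus an exact edge-localized solution of the lattice. On all of them, the fraction of the power on the two outermost sites is

$$
S_2=\frac{1-r^2}{1-r^{2N}}\ge1-r^2 ,
$$

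regardless of amplitude.

If $g_\infty>E_++J$, the antisymmetric family starts in the bottom topological gap, crosses two bands and enters the semi-infinite gap. For the parameters of Ref. [5], all three families reach that gap, with $S_2>0.89$ throughout. The asymmetric family branches off at $\rho\approx0.16v_0$ and $\omega\approx3.2J$. This point lies inside the top band, $3.11J<\omega<3.66J$, which no branch of the uniform lattice can cross.

**Stability of the edge solitons.** The linearization about a soliton splits into a part within $\mathcal E$ and a part orthogonal to it, which we call transverse. We call the soliton *stable* if both of the following hold:

- The eigenvalues within $\mathcal E$ are an imaginary pair and the double zero associated with phase and amplitude.
- All transverse solutions remain bounded for $t\ge0$.

Below, $G=g(\rho)$ and $\eta=\eta(\rho)$.

**Theorem 3.** *Let $\gamma=0$ and $2\le N\le\infty$.*

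*(a) The antisymmetric soliton is stable for every $\rho>0$ and every $J'>J$, provided that*

$$
\delta\ge3J\qquad\text{or}\qquad\Gamma>\eta_{\max}/2 .\tag{8}
$$

*If (8) holds and $\Gamma>0$, transverse perturbations decay exponentially. The bounds are uniform in $N$.*

*(b) Put $\kappa_\pm=\tfrac12(J^2+J'^2)\pm JJ'\cos(\pi/N)$. For $\Gamma>\eta/2$, the symmetric soliton is stable if*

$$
(2J-\eta)\left[\kappa_-+\eta(G+J+\delta)\right]>\eta\,\kappa_+ .\tag{9}
$$

*If the opposite strict inequality holds, it is exponentially unstable for every $\Gamma\ge0$.*

*(c) Let $\Gamma=0$. Each symmetric soliton with $\eta<2J$, and each asymmetric soliton with $a\le v_0/M$, is stable for all sufficiently large $\delta$. The required $\delta$ depends on the soliton but not on $N$.*

The first option in (8) includes $\Gamma=0$. The lattice is then conservative, and the soliton stays stable while its frequency passes through two propagating bands. The second option includes $\delta=0$, which leaves all linear resonator frequencies unchanged. The voltage range in (c) is $a\lesssim5.4$ V for the diodes of Ref. [5].

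**Transitions in real time.** For any loss rate, Eq. (5) has a solution with $b=\sigma a$, which gives

$$
\psi(t)=e^{-\gamma t}\exp\Big(-i\int_0^t\omega(t')\,dt'\Big)\Psi[\rho_0,\sigma\rho_0],
\qquad \omega(t)=g(\rho_0e^{-\gamma t})+\sigma J .\tag{10}
$$

Take $\gamma>0$ and $\rho_0$ large. The soliton starts in the semi-infinite gap, sweeps through the intervening bands and ends as a topological edge mode. No bulk mode is excited, and the sweep need not be slow. For the antisymmetric soliton, this passage tolerates errors in the initial state.

**Theorem 4.** *Let $N$ be finite, let $\Gamma>0$, and assume (8). For each $\rho_0>0$ there are $\varepsilon_0,K>0$, independent of $\gamma\ge0$, with the following property. If $\|\psi(0)-\Psi[\rho_0,-\rho_0]\|=\varepsilon\le\varepsilon_0$, then*

$$
\inf_\theta\big\|e^{\gamma t}\psi(t)-e^{i\theta}\Psi[\rho_0,-\rho_0]\big\|\le K\varepsilon\qquad\text{for all }t\ge0 .
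$$

For $\gamma=0$, this is nonlinear orbital stability at every amplitude. The resistors also act on inputs far from $\mathcal E$, such as the one-site and two-site quenches of Ref. [5].

**Theorem 5.** *Let $\Gamma>0$ and $N\le\infty$. For every initial state of finite norm, the distance from $e^{\gamma t}\psi(t)$ to $\mathcal E$ tends to zero. If instead $J>J'$ and $N=\infty$, with the same rule (3), then $e^{\gamma t}\|\psi(t)\|\to0$.*

Thus, on the half-line with $\gamma=0$, persistent states exist precisely in the topological phase. This form of the bulk–edge correspondence has no restriction on amplitude.

Transitions between different internal structures can also be made exact. Apply a common complex detuning $U_a(t)$ to $A_1,B_2,A_3,\dots$ and a common detuning $U_b(t)$ to $B_1,A_2,B_3,\dots$. The subspace $\mathcal E$ remains invariant. The choice

$$
U_a=i\dot a/a+i\gamma-g(|a|)-Jb/a ,
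$$

with the analogous $U_b$, realizes any smooth path with $ab\ne0$. Any two solitons of Theorem 2 can therefore be joined in finite time without radiation.

**Circuit implementation and other lattices.** An array of $q\times q$ identical diode elements, made of $q$ parallel strings of length $q$, has the small-signal capacitance of one element and $q$ times its voltage scale. For $r=1/3$ and three cells, arrays with $q=9,3,1$ realize Eq. (3).

With the components of Ref. [5], $\delta=3J$ corresponds to an extra 540 pF at each C node. Alternatively, a 500 Ω resistor gives $\Gamma\approx4.1J>\eta_{\max}/2$. The reduction to two resonators also holds for the full Kirchhoff equations, with all harmonics retained (see Methods).

The grading extends to zero modes in any dimension.

**Proposition 6.** *Let $H$ be a bounded real symmetric hopping matrix with a real normalizable zero mode $\varphi$. Let $P$ project onto the sites where $\varphi_j\neq0$, and assume $PHP=0$ and $[H^2,P]=0$. Give those sites the nonlinear frequency shift $g(|\psi_j|/|\varphi_j|)$, and all other sites $g(|\psi_j|)$. Then $\rho\varphi e^{-ig(\rho)t}$ is an exact, spectrally stable soliton for every $\rho>0$.*

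The hypotheses hold for the topological Su–Schrieffer–Heeger (SSH) half-chain. They also hold for the corner mode of the quadrupole lattice studied in Ref. [6]. No detuning or loss is needed in either case.

## Discussion

Earlier work on trimer lattices found edge solitons within individual gaps, with stability determined numerically [2,4,5]. Theorem 1 shows that the separation of their gaps by the bands cannot be overcome in the uniform diode lattice. Theorems 2–4 replace the disconnected branches by a single family, with explicit stability conditions and a transition that is controlled for all times. Proposition 6 removes the corresponding window of Ref. [6].

The closest antecedent of the construction is the continuation of compact flat-band states. It is exact when all occupied sites have the same intensity [9], but the resulting states can lose stability in resonance with a dispersive band [9,10]. Equation (3) equalizes the nonlinear shifts for an exponentially decaying mode. The further points here are that one grading preserves the whole two-mode dynamics, and that condition (8) excludes instability throughout the band crossings.

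Other ingredients also have precedents. Spatially growing nonlinearity is known to support bright solitons in defocusing media [11], and modulated nonlinearity can induce topological interface modes [12]. Chiral nonlinearities [13] and nonreciprocal hopping [14] preserve edge states at high power by keeping their frequency in the gap, so those states never reach the semi-infinite gap. Loss on an unoccupied sublattice has been used to select linear topological modes [15]. Our transverse decomposition follows the master-stability approach to synchronization [16].

The results have the following limits.

- They are theoretical. The quoted numbers are values of the formulas above, and no measurement or simulation is reported.
- The large-amplitude solitons share the gap and the three internal structures of the trivial solitons in Ref. [5], but they keep the tail of the topological mode. Thus $S_2$ does not tend to one.
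- Stability is proved for the envelope model, and the constants in Theorem 4 depend on $N$.
- By (9), the symmetric soliton becomes unstable before its branching point. Only the antisymmetric route is shown to be stable along its entire length.
- The number of diodes grows geometrically with $N$, which favors short lattices.

## Conclusion

A uniform trimer circuit lattice admits no continuous branch of solitons from a topological gap to the semi-infinite gap. Grading the nonlinearity creates exact branches with all three internal structures. One additional passive element per cell stabilizes the antisymmetric branch at all amplitudes, and the circuit's own loss then drives a radiationless transition between the strongly and weakly nonlinear regimes.

## Methods

**Absence of solitons in the bands (Theorem 1).** Number the sites by $j\ge1$, with hoppings $J_j$ and linear onsite terms $\epsilon_j$. A stationary state obeys

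$$
J_j\phi_{j+1}+J_{j-1}\phi_{j-1}+(\epsilon_j-\omega)\phi_j=-f(\phi_j),\qquad\phi_0=0 .
$$

Choosing $\phi_1$ real makes every $\phi_j$ real.

At the stated frequencies, the linear transfer matrix over one cell has distinct eigenvalues that are roots of unity. The linear recurrence therefore has two real solutions $\xi,\zeta$ of a common period $L$, a multiple of three, with $J_j(\xi_j\zeta_{j+1}-\xi_{j+1}\zeta_j)=1$. Define $z_j=(x_j,y_j)$ by

$$
(\phi_{j-1},\phi_j)=x_j(\xi_{j-1},\xi_j)+y_j(\zeta_{j-1},\zeta_j).
$$

Variation of constants gives $z_{j+1}-z_j=f(\phi_j)(\zeta_j,-\xi_j)$.

Suppose that $\phi\in\ell^2$ is nonzero. Then $\sum|z_j|^2<\infty$. No $z_j$ vanishes, since two consecutive zeros force $\phi=0$. Use $f(\phi)=g'(0)|\phi|\phi+O(|\phi|^3)$ and sum over a period. For $Z_l=z_{lL+1}$ this gives

$$
Z_{l+1}=Z_l+(\partial_yh,-\partial_xh)(Z_l)+O(|Z_l|^3),\qquad
h(x,y)=\frac{g'(0)}3\sum_{j=1}^L|x\xi_j+y\zeta_j|^3 .
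$$

The function $h$ is $C^2$, homogeneous of degree three and positive away from the origin. The leading increment is orthogonal to $\nabla h$, so $h(Z_{l+1})-h(Z_l)=O(|Z_l|^5)$. Hence

$$
\ln h(Z_{l+1})-\ln h(Z_l)=O(|Z_l|^2).
$$

The right side is summable, so $h(Z_l)$ has a positive limit. This contradicts $Z_l\to0$. ∎

**Exact reduction (Theorem 2).** The field (4) satisfies $J\psi^B_n+J'\psi^A_{n+1}=0$, so the C equations hold. Moreover, $f_n((-r)^{n-1}z)=(-r)^{n-1}f(z)$. After division by $(-r)^{n-1}$, the A and B equations of every cell become Eq. (5).

A nonzero stationary state of Eq. (5) is real up to a phase and has $ab\neq0$. Eliminating $\omega$ gives

$$
g(|a|)-g(|b|)=J(a^2-b^2)/(ab).
$$

Either $|a|=|b|$, which is Eq. (6), or monotonicity of $g$ forces $ab>0$, which is Eq. (7).

With $x=\ln\rho$, Eq. (7) reads $I(x,\tau)=J$, where

$$
I(x,\tau)=\frac{\tau}{\sinh2\tau}\cdot\frac1{2\tau}\int_{x-\tau}^{x+\tau}\eta(e^t)\,dt,\qquad I(x,0)=\tfrac12\eta(e^x).
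$$

By Eq. (2), $\ln\eta(e^t)$ is strictly concave and tends to $-\infty$ at both ends. Thus $\eta(e^{x+\tau})/\eta(e^{x-\tau})$ decreases strictly in $x$. It follows that $I(\cdot,\tau)$ rises from zero to a single maximum and falls back to zero.

The maximizing window is a superlevel set of $\eta(e^t)$, so the maximal average decreases with $\tau$. The prefactor also decreases. Hence $\max_xI$ falls strictly from $\eta_{\max}/2$ to zero. There is no root with $\tau>0$ if $\eta_{\max}\le2J$. Otherwise two simple roots start at the solutions of $\eta=2J$, continue in $\tau$, and merge where $\max_xI=J$. ∎

For the full circuit, let $Q(V)$ be the odd charge–voltage law of the first-cell diodes. The A and B nodes of cell $n$ then have $Q_j(V)=r^{n-1}Q(V/r^{n-1})$. Kirchhoff's law gives

$$
\frac{d^2}{dt^2}\Big[Q_j(V_j)+C_j^{\rm tot}V_j-\sum_{l\neq j}C_{jl}V_l\Big]+\frac{\dot V_j}{R_j}+\frac{V_j}{L_{\rm g}}=0 .
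$$

The coupling capacitances are $C_1$ within a cell and $C_2=C_1/r$ between cells. The total fixed capacitance $C_j^{\rm tot}$ and the resistance $R_j$ are the same on all A and B nodes. For real voltages of the form (4), the C equations hold because $C_1V^B_n+C_2V^A_{n+1}=0$. Every other equation is a multiple of one of the two first-cell equations.

**Transverse modes of the solitons (6).** Put $\psi=e^{-i\omega t}(\Psi[\rho,\sigma\rho]+u)$. On every A and B site, the nonlinearity linearizes to $Gu+\eta\operatorname{Re}u$. Define

$$
p_n=\frac{u^A_n+\sigma u^B_n}{\sqrt2},\quad s_n=\frac{u^A_n-\sigma u^B_n}{\sqrt2},\quad c_n=u^C_n,\quad
(T_\pm c)_n=\frac{J'c_{n-1}\pm\sigma Jc_n}{\sqrt2}.
$$

With $m=-2\sigma J$ and $w=\omega+\delta$, the linearized equations are

$$
i\dot p=\eta\operatorname{Re}p+T_+c,\quad
i\dot s=ms+\eta\operatorname{Re}s+T_-c,\quad
i\dot c=-(w+i\Gamma)c+T_+^{\mathsf T}p+T_-^{\mathsf T}s .
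$$

The kernels of $T_\pm^{\mathsf T}$ make up $\mathcal E$. The eigenvalues there are $0,0,\pm i\Omega$, with $\Omega^2=m(m+\eta)$.

Both operators $T_\pm^{\mathsf T}T_\pm$ are diagonalized by the normalized sine modes $e_k\propto\sin kn$. Here $k=\pi l/N$ with $1\le l<N$; for $N=\infty$ we use the sine transform on $(0,\pi)$. The eigenvalues are

$$
\alpha^2,\ \beta^2=\tfrac12(J^2+J'^2)\pm\sigma JJ'\cos k\ \ge\ \tfrac12(J'-J)^2 .
$$

In the basis $T_+e_k/\alpha$, $T_-e_k/\beta$, $e_k$, the transverse problem splits into the blocks

$$
i\dot p=\eta\operatorname{Re}p+\alpha c,\quad
i\dot s=ms+\eta\operatorname{Re}s+\beta c,\quad
i\dot c=-(w+i\Gamma)c+\alpha p+\beta s .\tag{11}
$$

Separate real and imaginary parts, with $c=c_1+ic_2$, and seek solutions proportional to $e^{\lambda t}$. Eliminating $p$ and $s$ leaves $Zc_1+(X+\eta W)c_2=0$ and $Zc_2-Xc_1=0$, where

$$
\Lambda=\lambda^2+\Omega^2,\quad W=\frac{\alpha^2}{\lambda^2}+\frac{\beta^2}{\Lambda},\quad X=w+\frac{m\beta^2}{\Lambda},\quad Z=\Gamma+\lambda(1+W).
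$$

The characteristic polynomial is therefore the monic sextic

$$
\chi(\lambda)=\lambda^2\Lambda\left[Z^2+X(X+\eta W)\right].\tag{12}
$$

Its constant term is

$$
\chi(0)=\alpha^2\Omega^2D,\qquad D=\alpha^2+\eta w+\frac{\eta\beta^2}{m+\eta}.\tag{13}
$$

**Lemma.** *Assume $\Omega^2>0$ and $D>0$. Assume also that either (A) $\Gamma>\eta/2$, or (B) $m>0$ and $w\ge m+\eta$. If $\Gamma>0$, all roots of $\chi$ have negative real part. If $\Gamma=0$, they are simple and imaginary.*

*Proof.* Let $\lambda=i\nu$ with $\nu$ real. Wherever $W=-1$, we have $\beta^2/\Lambda=\alpha^2/\nu^2-1>-1$. Under (B), this gives

$$
X>w-m\ge\eta\qquad\text{whenever }W=-1 .\tag{14}
$$

First let $\Gamma>0$. We show that $\chi$ has no imaginary root. We have $\chi(0)>0$, and Eq. (12) gives $\operatorname{Im}\chi(i\Omega)=-2\Gamma\beta^2\Omega^3\ne0$. At all other imaginary points, $W$ and $X$ are finite and real. The imaginary and real parts of $\chi=0$ then require

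$$
W=-1,\qquad \Gamma^2+X(X-\eta)=0 .
$$

This is impossible under (A), because $X(X-\eta)\ge-\eta^2/4$. It is impossible under (B) by Eq. (14).

Now raise $\Gamma$ until (A) holds, and then lower $\eta$ to zero at fixed $w$. The condition $\Omega^2>0$ persists. So does $D>0$, since $D/\eta$ is a decreasing function of $\eta$. No root meets the imaginary axis during this deformation. At $\eta=0$, Eq. (11) gives

$$
\frac d{dt}\left(|p|^2+|s|^2+|c|^2\right)=-2\Gamma|c|^2 ,
$$

so no root has positive real part. All roots therefore lie in the open left half-plane throughout.

Next let $\Gamma=0$, so that (B) holds. Then $\chi$ is a cubic in $y=-\lambda^2$ with leading term $-y^3$. The function

$$
1+W=1-\frac{\alpha^2}{y}+\frac{\beta^2}{\Omega^2-y}
$$

has zeros $0<y_1<\Omega^2<y_2$. At these points $\chi=-y(\Omega^2-y)X(X-\eta)$. By Eqs. (13) and (14), the signs of $\chi$ at $y=0,y_1,y_2,+\infty$ are $+,-,+,-$. There are thus three distinct positive roots $y$. ∎

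**Antisymmetric and symmetric solitons (Theorem 3a,b).** For $\sigma=-1$ we have $m=2J$, $\Omega^2>0$ and $w=G-J+\delta\ge\eta-J$. Since $\alpha^2+\beta^2>2J^2$,

$$
\frac D\eta>\eta-J+\frac{2J^2}{2J+\eta}=\frac{\eta(\eta+J)}{2J+\eta}>0 .
$$

The condition $\Gamma>\eta_{\max}/2$ gives (A). The condition $\delta\ge3J$ gives (B), because $G\ge\eta$. The Lemma therefore applies on the whole compact interval $0\le k\le\pi$. The propagators of the blocks are uniformly bounded for $\Gamma=0$ and decay at a uniform exponential rate for $\Gamma>0$. This proves (a).

For $\sigma=1$, Eq. (13) becomes

$$
\chi(0)=2J\alpha^2\left[(2J-\eta)(\alpha^2+\eta w)-\eta\beta^2\right].
$$

Inequality (9) implies $\eta<2J$. The bracket is then smallest at $\alpha^2=\kappa_-$ and $\beta^2=\kappa_+$, where (9) makes it positive. The Lemma applies under (A). If (9) is reversed, then $\chi(0)<0$ for that block, and for an interval of blocks when $N=\infty$. Hence $\chi$ has a positive real root. ∎

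**Stability at large detuning (Theorem 3c).** Write $\eta(a)=\bar\eta e^{\vartheta}$ and $\eta(b)=\bar\eta e^{-\vartheta}$, and put $\mu=2J\cosh2\tau$. We first show that

$$
0\le\vartheta\le\tau,\qquad\bar\eta<\mu .\tag{15}
$$

For a symmetric soliton, $\tau=\vartheta=0$ and this is the hypothesis. For an asymmetric one, the first inequalities hold because $\eta$ increases and $\eta(v)/v$ decreases on $(0,v_0/M]$. Log-concavity and Eq. (7) give

$$
2J\sinh2\tau=\int_{-\tau}^{\tau}\eta(\rho e^t)\,dt\ge2\tau\bar\eta .
$$

The last inequality in (15) follows from $\tanh2\tau<2\tau$.

The linearization of the dimer involves the matrices

$$
\ell_-=J\begin{pmatrix}-e^{-2\tau}&1\\1&-e^{2\tau}\end{pmatrix},\qquad \ell_+=\ell_-+\operatorname{diag}\big(\eta(a),\eta(b)\big).
$$

The matrix $\ell_-$ has eigenvalue $0$ along $(a,b)$ and eigenvalue $-\mu$ along $(b,-a)$. Let $-h$ be the diagonal element of $\ell_+$ in the second direction. By (15),

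$$
h=\mu-\bar\eta\,\frac{\cosh(2\tau-\vartheta)}{\cosh2\tau}>0,\qquad
\det\ell_+=\bar\eta\left[\bar\eta-2J\cosh(2\tau+\vartheta)\right]<0 .
$$

The nonzero eigenvalues within $\mathcal E$ are thus $\pm i\sqrt{\mu h}$. The diagonal element of $\ell_+^{-1}$ along $(a,b)$ is $-h/\det\ell_+>0$. We can therefore fix $y\in(0,\mu h)$ so small that $y\ell_+^{-1}-\ell_-$ is positive definite.

On $\mathcal E^\perp$, the perturbation $u=u_1+iu_2$ obeys $\dot u_1=L_-u_2$ and $\dot u_2=-L_+u_1$, where

$$
L_\pm=\begin{pmatrix}\ell_\pm&T\\T^{\mathsf T}&-w\end{pmatrix},\qquad (T^{\mathsf T}u)_n=Ju^B_n+J'u^A_{n+1},\qquad w=\omega+\delta .
$$

Here $\ell_\pm$ act cell by cell and are reflected in the even cells. Differentiation shows that the form

$$
\langle L_+u_1,(yL_+^{-1}-L_-)L_+u_1\rangle+\langle L_-u_2,(yL_-^{-1}-L_+)L_-u_2\rangle\tag{16}
$$

is conserved. It suffices to show that, for large $w$, both $L_\pm$ are boundedly invertible and both middle operators are uniformly positive.

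With $R_\pm=(\ell_\pm+TT^{\mathsf T}/w)^{-1}$, block inversion gives

$$
L_\pm^{-1}=\begin{pmatrix}R_\pm&R_\pm T/w\\ T^{\mathsf T}R_\pm/w&\ T^{\mathsf T}R_\pm T/w^2-1/w\end{pmatrix}.
$$

All estimates below are uniform in $N$. Since $R_+=\ell_+^{-1}+O(1/w)$, the operator $yL_+^{-1}-L_-$ has diagonal blocks $y\ell_+^{-1}-\ell_-+O(1/w)$ and $w+O(1/w)$. Its off-diagonal blocks are bounded, so it is uniformly positive for large $w$.

For the other operator, split the A and B part of $\mathcal E^\perp$ into $\mathcal K=\ker\ell_-$ and its complement $\mathcal K'$. A vector $u\in\mathcal K$ has cell amplitudes $\xi_n$ orthogonal to the sequence $(-r)^{n-1}$. Hence

$$
\|T^{\mathsf T}u\|^2\ge\frac{b^2}{a^2+b^2}\sum_n|J\xi_n+J'\xi_{n+1}|^2\ge\frac{b^2(J'-J)^2}{a^2+b^2}\|u\|^2 .
$$

The compression $S$ of $TT^{\mathsf T}$ to $\mathcal K$ is thus bounded above and below by positive constants. Consequently $R_-$ exists for large $w$. Its diagonal blocks are $wS^{-1}+O(1)$ on $\mathcal K$ and $-1/\mu+O(1/w)$ on $\mathcal K'$, and its off-diagonal blocks are bounded.

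On $\mathcal K$, $\mathcal K'$ and the C sites, the diagonal blocks of $yL_-^{-1}-L_+$ are therefore

$$
ywS^{-1}+O(1),\qquad h-y/\mu+O(1/w),\qquad w+O(1/w),
$$

and all other blocks are bounded. Since $h>y/\mu$, this operator is uniformly positive for large $w$. The form (16) then bounds $\|u(t)\|$ for all $t$. ∎

**Nonlinear stability of the transition (Theorem 4).** The field $u=e^{\gamma t}\psi$ solves Eq. (1) without uniform loss, with $g(v)$ replaced by $g(e^{-\gamma t}v)$. Below, $K$ denotes constants independent of $\gamma$ and $\varepsilon$.

Write $u=\Psi[a,b]+y$ with $y\perp\mathcal E$. Let $d$ be the distance from $(a,b)$ to the circle $e^{i\theta}(\rho_0,-\rho_0)$. We argue on the time interval where $d+\|y\|$ stays below a small fixed constant.

The vector field is phase-equivariant, has a locally Lipschitz derivative, and leaves $\mathcal E$ invariant. Thus $(a,b)$ obeys the rescaled dimer equation up to a force $O(\|y\|)$. The phase $\theta=\arg(a-b)$ satisfies $\dot\theta=-\omega(t)+O(d+\|y\|)$. For $\tilde y=e^{-i\theta}y$ we obtain

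$$
\dot{\tilde y}=\left[\mathcal A(\rho_0e^{-\gamma t})+O(d+\|y\|)\right]\tilde y ,
$$

where $\mathcal A(\rho)$ is the real matrix formed by the blocks (11).

By the Lemma, the spectrum of $\mathcal A(\rho)$ lies in the open left half-plane for all $\rho\in[0,\rho_0]$. This includes $\rho=0$, where $D=\alpha^2$. The positive solution of $\mathcal A^{\mathsf T}\mathcal P+\mathcal P\mathcal A=-1$ is $C^1$ in $\rho$, so $\dot{\mathcal P}=O(\gamma)$. For $\gamma$ below some $\gamma_0>0$, the Lyapunov function $\tilde y^{\mathsf T}\mathcal P\tilde y$ gives

$$
\|y(t)\|\le K\varepsilon e^{-t/K}.\tag{17}
$$

The dimer power $\mathcal N=|a|^2+|b|^2$ satisfies $|\dot{\mathcal N}|\le K\|y\|$. Hence $|\mathcal N-2\rho_0^2|\le K\varepsilon$. Next define

$$
F=J|a+b|^2+\Phi(|a|^2)+\Phi(|b|^2)-2\Phi(\mathcal N/2),\qquad
\Phi(I)=\int_0^Ig\big(e^{-\gamma t}\sqrt{I'}\big)\,dI' .
$$

This is the dimer Hamiltonian plus a function of $\mathcal N$. It changes only through the force and the explicit time dependence.

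The function $\Phi$ is convex, and $\big||a|^2-|b|^2\big|\le K|a+b|$. Taylor expansion of $\Phi$ about $\mathcal N/2$ therefore gives

$$
J|a+b|^2\le F\le K|a+b|^2,\qquad|\nabla F|\le K\sqrt F,\qquad|\partial_tF|\le K\gamma e^{-\gamma t}F .
$$

It follows that $\dot F\le K\sqrt F\,\|y\|+K\gamma e^{-\gamma t}F$. Equation (17) and Gronwall's inequality yield $\sqrt F\le K\varepsilon$, and thus $d\le K\varepsilon$. For small $\varepsilon$, the assumed bound on $d+\|y\|$ is never reached, so the estimates hold for all time.

Finally, let $\gamma\ge\gamma_0$. The norm of $u$ does not increase, the linear flow is contractive, and the nonlinearity has Lipschitz constant at most $Ke^{-\gamma t}$ on the relevant ball. Gronwall's inequality bounds the distance from $u$ to the rescaled solution (10) by $\varepsilon e^{K/\gamma_0}$. ∎

**Global attraction (Theorem 5).** Again use $u=e^{\gamma t}\psi$, and let $f_n$ include the factor $e^{-\gamma t}$ in the argument of $g$. Each $f_n$ has Lipschitz constant at most $g_\infty+\eta_{\max}$, and $|\partial_tf_n(z)|\le\gamma\eta_{\max}|z|$. Solutions are global, and

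$$
\frac d{dt}\|u\|^2=-2\Gamma\|u^C\|^2 .
$$

Hence $u$ and $\dot u$ are bounded and Lipschitz in time.

We use Barbalat's lemma: if $v(t)$ converges in norm and $\dot v$ is Lipschitz, then $\dot v\to0$. It follows from $\|\dot v(t)\|\le\|v(t+s)-v(t)\|/s+Ks$ for arbitrarily small $s>0$.

Applying the lemma to $\|u\|^2$ gives $u^C\to0$. Applying it to $u^C$ gives $\dot u^C\to0$. Define

$$
q_n=Ju^B_n+J'u^A_{n+1},\qquad \tilde q_n=Ju^A_n+J'u^B_{n+1}.
$$

The C equation now gives $q\to0$ in $\ell^2$, and a third application gives $\dot q\to0$. The grading (3) yields the identity

$$
i\dot q_n=J\left[f_n(u^B_n)-f_n(u^B_n-q_n/J)\right]+J\tilde q_n+(J^2+J'^2)u^C_n .
$$

Therefore $\tilde q\to0$ in $\ell^2$ as well.

By definition,

$$
(u^A_{n+1},u^B_{n+1})=-r(u^B_n,u^A_n)+(q_n,\tilde q_n)/J' .
$$

For $r<1$, summing the geometric series gives

$$
\big\|u-\Psi[u^A_1,u^B_1]\big\|\le\|u^C\|+\frac{\|(q,\tilde q)\|}{J'-J}\to0 .
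$$

For $r>1$ and $N=\infty$, the same recurrence gives $\|u\|\le\|u^C\|+\|(q,\tilde q)\|/(J-J')\to0$. ∎

**SSH and quadrupole lattices (Proposition 6).** Every occupied site has the shift $G=g(\rho)$, so the stated field is a solution. Its linearization is

$$
i\dot u=Hu-G(1-P)u+\eta P\operatorname{Re}u .
$$

Put $T=HP$. By hypothesis, the range of $T$ is orthogonal to that of $P$, while the range of $HT=H^2P$ lies within that of $P$. The closed sum of the ranges of $P$ and $T$ is therefore invariant. On its orthogonal complement, the evolution is generated by the Hermitian operator $H-G$.

The zero modes of $H$ within the range of $P$ contribute only $\lambda=0$. On the rest, the polar decomposition of $T$ gives blocks of the form (11), without $s$ and with $w=G$, $\Gamma=0$. For $y=-\lambda^2$, their characteristic polynomial is

$$
(y-\alpha^2)^2-G^2y+G\eta\alpha^2 .
$$

It is positive at $y=0$ and equals $-\alpha^2G(G-\eta)<0$ at $y=\alpha^2$. Both roots are positive, so the spectrum is imaginary. ∎

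For the SSH half-chain, $P$ selects the sublattice of the end site, and the hypotheses are immediate. On a quadrant, the quadrupole Hamiltonian is $H=H_x\otimes1+\Sigma\otimes H_y$, where $H_x,H_y$ are SSH half-chains and $\Sigma$ is the sublattice sign in the first factor. Then $H^2=H_x^2\otimes1+1\otimes H_y^2$ preserves each of the four sublattices. The corner mode is the product of the two SSH zero modes and fills exactly one of them, so the hypotheses hold.

## References

1. D. Smirnova, D. Leykam, Y. Chong and Y. Kivshar, Appl. Phys. Rev. **7**, 021306 (2020).
2. Y. V. Kartashov *et al.*, Phys. Rev. Lett. **128**, 093901 (2022).
3. Y.-P. Ma and H. Susanto, Phys. Rev. E **104**, 054206 (2021).
4. M. Johansson, *Thresholdless nonlinearity-induced edge solitons in trimer arrays*, arXiv:2502.19330.
5. R. Li *et al.*, *Observation of edge solitons and transitions between them in a trimer circuit lattice*, arXiv:2412.09932.
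6. R. Li, W. Wang, Y. Jia, Y. Liu, P. Li and B. A. Malomed, *Nonlinear quadrupole topological insulators*, arXiv:2602.06851.
7. V. M. Martinez Alvarez and M. D. Coutinho-Filho, Phys. Rev. A **99**, 013833 (2019).
8. J. C. Eilbeck, P. S. Lomdahl and A. C. Scott, Physica D **16**, 318 (1985).
9. C. Danieli, A. Maluckov and S. Flach, *Compact discrete breathers on flat band networks*, arXiv:1803.01959.
10. C. Chase-Mayoral *et al.*, *Compact localized states in electric circuit flatband lattices*, arXiv:2307.15319.
11. O. V. Borovkova, Y. V. Kartashov, L. Torner and B. A. Malomed, Phys. Rev. E **84**, 035602(R) (2011).
12. W. Jiao, S. Chen, W. Li, Q. He and T. Guo, *Inducing and relocating topological edge modes via spatially modulated nonlinearity*, arXiv:2612.05875.
13. X. Guo *et al.*, SciPost Phys. **18**, 034 (2025).
14. B. Many Manda and V. Achilleos, *Insensitive edge solitons in non-Hermitian topological lattices*, arXiv:2405.05441.
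15. C. Poli, M. Bellec, U. Kuhl, F. Mortessagne and H. Schomerus, Nat. Commun. **6**, 6710 (2015).
16. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
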